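\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quiet $\Sigma\Delta$ quantization:\\ a short proof through the fractional part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ward's thesis introduces a second-order $\Sigma\Delta$ scheme with one-sided damping. Its main theorem states that the output becomes constant once the input vanishes. We give a short, self-contained proof. The new ingredient is the Lyapunov function $\{u\}+(1-\rho)(v-u)^+$, whose value after a step does not depend on the output bit. It replaces the tracking of orbits inside an invariant set, and it covers a case that the original argument overlooks. The same proof gives global convergence for the variant of the scheme in Ward's later article.
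\end{abstract}

\section{Idle tones in $\Sigma\Delta$ quantization: an introduction}

A $\Sigma\Delta$ quantizer converts the samples $f_n$ of a signal into symbols $b_n$ from a small alphabet, and feeds the accumulated error back through a few state variables. This memory is the source of its accuracy \cite{DD}. It also has a drawback. After the signal has stopped, the stored error can keep the output oscillating, and in audio applications the oscillation is heard as a tone. Ward \cite[Chapter 2]{Wthesis} named the property that excludes this behavior.

\begin{definition}[{\bf Quiet quantization}]
A scheme is \emph{quiet} if every input that is eventually zero produces an output that is eventually constant.
\end{definition}

\noindent At first order, it is enough to round to the alphabet $\{-1,0,1\}$. Y{\i}lmaz \cite{Y} studied second-order schemes with this alphabet, both in the standard form and with the state multiplied by a factor $\rho<1$ at every step. Neither form is quiet in general \cite{Wthesis,Warticle}. Ward's idea was to apply the factor $\rho$ on only half of the state space.

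\section{The asymmetrically damped scheme}

Fix $0<\rho<1$ and $0<\gamma\le 1$. From a state $(u_0,v_0)\in\mathbb{R}^2$, the scheme of \cite{Wthesis} runs the recursion
\begin{equation}\label{scheme}
\begin{aligned}
(b_n,q_n)&=Q(u_{n-1}/\gamma+v_{n-1}),\\
u_n&=\rho^{q_n}u_{n-1}-b_n+f_n,\\
v_n&=\rho^{q_n}v_{n-1}+u_n,
\end{aligned}
\end{equation}
where $Q$ is the four-level quantizer
\begin{equation}\label{quantizer}
Q(s)=\begin{cases}
(-1,0), & s\le -1/2,\\
(0,0), & -1/2<s\le 0,\\
(0,1), & 0<s\le 1/(2\rho),\\
(1,1), & s>1/(2\rho).
\end{cases}
\end{equation}

\begin{theorem}[{\bf Main theorem}]\label{main}
The scheme \eqref{scheme} is quiet. More precisely, if $f_n=0$ for all large $n$, then for every initial state one of the following holds:
\begin{enumerate}
\item[(i)] $(b_n,q_n)=(0,1)$ for all large $n$, and $(u_n,v_n)\to(0,0)$;
\item[(ii)] after finitely many steps the state stops at a point of the segment $E=\{0\}\times(-1/2,0]$, and $(b_n,q_n)=(0,0)$ from then on.
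\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{Wthesis} lists only the final output $(0,1)$. Alternative (ii) has to be added, since under zero input every point of $E$ is fixed and has output $(0,0)$. It is exceptional: running \eqref{scheme} backwards from $u_n=0$ shows that it can occur only if $u$ lies in the countable set $\mathbb{Z}[1/\rho]$ when the input stops.

Our range of $\gamma$ contains the stability range assumed in \cite{Wthesis}. For an input bound $0\le\alpha<1$, the conditions imposed there give $0<\gamma\le(12+4\alpha)/(16+9\alpha)<1$.
\end{remark}

\noindent{\bf Earlier proofs.} The argument in \cite{Wthesis} uses an invariant set $T$ made of two parallelograms. Inside $T$, it extracts a subsequence along which $u_n\to0$ and then examines three kinds of orbit. Outside $T$, it uses an energy $h$ taken from Zeng \cite{Z}, two trapping criteria, and a case analysis that fills an appendix.

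The subsequence argument assumes that $u$ is left unchanged in the half of $T$ where $u<0$. This can fail for \eqref{scheme}. For example, if $\gamma=1/5$, the point $(-1/20,1/2)$ lies in that half and is damped. The later article \cite{Warticle} follows the same two-part plan for a different rule, which damps exactly when $u\ge0$ and so avoids the difficulty. Convergence for four-level maps appears there as a conjecture.

We keep the energy $h$ and, up to its boundary, the set $T$. One short lemma supplies all that we need about both. The analysis of orbits inside $T$ is replaced by a single inequality, valid for either damping rule.

\medskip
\noindent{\bf Notation.} The initial state is arbitrary, so we may shift time and assume $f_n\equiv0$. Put
\[
a=1/\gamma\ge1,\qquad \epsilon=1-\rho,\qquad z=(u,v),\qquad s=au+v.
\]
Subscripts and primes carry over to $z$ and $s$. We write $x^+=\max(x,0)$ and $\{x\}=x-\lfloor x\rfloor$. Step $n$ leads from $z_{n-1}$ to $z_n$. It is \emph{damped} if $q_n=1$, that is, if $s_{n-1}>0$. As in \cite{Wthesis}, one reads off from \eqref{quantizer} that each step splits in two.

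\begin{observation}\label{split}
Step $n$ multiplies the state by $\rho^{q_n}$ and then performs a \emph{move} $z\to z'$ with $b=b_n$, where a move is defined by
\begin{equation}\label{move}
u'=u-b,\qquad v'=v+u',\qquad b \text{ an element of }\{-1,0,1\}\text{ nearest to } s.
\end{equation}
\end{observation}

\noindent We allow ties in \eqref{move} to be broken either way, so that changing the signs of $z$, $b$ and $z'$ turns a move into a move. The proof of Theorem \ref{main} rests on two facts:
\begin{enumerate}
\item While $u<1$, a certain nonnegative function never increases, and each output $b_n=1$ lowers it by at least a fixed amount (Section \ref{sec:V}).
\item An orbit with infinitely many damped steps eventually stays in the strip $|u|<1$ (Section \ref{sec:strip}).
\end{enumerate}

\section{A Lyapunov function on the half-plane $u<1$}\label{sec:V}

The bit $b_n$ is an integer, so it has no effect on the fractional part of $u_n$. It has none on $v_n-u_n$ either. We therefore consider
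\[
V(u,v)=\{u\}+\epsilon\,(v-u)^+\ \ge 0 .
\]
Reduction modulo $1$ is a standard device in $\Sigma\Delta$ dynamics (see \cite{GT}), and the first term reflects Ward's idea that $u$ should contract between visits to $u>0$. The second term pays for the growth of $\{u\}$ when a negative $u$ is damped.

\begin{lemma}\label{drop}
If $u_{n-1}<1$, then
\[
V(z_n)\le V(z_{n-1})-\epsilon^2q_n\max(u_{n-1},v_{n-1}).
\]
\end{lemma}

\begin{proof}
Write $z_{n-1}=(u,v)$. If the step is undamped, then $V(z_n)=\{u\}+\epsilon v^+$. Since $s\le0$, we have $u\le0$ or $v\le0$, and either one gives $v^+\le(v-u)^+$.

If the step is damped, then $V(z_n)=\{\rho u\}+\epsilon\rho v^+$. Since $s>0$, the number $m=\max(u,v)$ is nonnegative, and so $v^+\le m$. From $u<1$ we get $\lfloor\rho u\rfloor\ge\lfloor u\rfloor$, that is, $\{\rho u\}\le\{u\}-\epsilon u$. Hence
\[
V(z_{n-1})-V(z_n)\ \ge\ \epsilon\big(u+(v-u)^+-\rho v^+\big)\ =\ \epsilon(m-\rho v^+)\ \ge\ \epsilon^2m. \qedhere
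\]
\end{proof}

\section{The strip $|u|<1$ and the proof of quietness}\label{sec:strip}

Following \cite{Wthesis,Z}, let $h(u,v)=u^2+|2v-u|$, and let $T=T^+\cup(-T^+)$, where
\[
T^+=\{(u,v):\ 0<u<1,\ \ -1/2<s<a+1/2\}.
\]

\begin{lemma}\label{trap}
A move that starts in $T$, or that strictly increases $h$, ends in $T$.
\end{lemma}

\begin{proof}
Every move satisfies $s'=s-ab+u'$. If $b\le0$, then $s\le b+1/2$, and since $a\ge1$ this gives
\begin{equation}\label{upper}
s'\le u'+a-1/2 .
\end{equation}
Both $T$ and $h$ are symmetric about the origin. It is therefore enough to show that, after a change of signs if necessary,
\begin{equation}\label{goal}
b\le0,\qquad 0<u'<1,\qquad s'>-1/2,
\end{equation}
for then \eqref{upper} puts $z'$ in $T^+$.

Suppose that $z\in T$. The bit $-1$ does not occur on $T^+$, nor the bit $1$ on $-T^+$. So, up to sign, either $z\in T^+$ and $b=0$, or $z\in-T^+$ and $b=-1$. In both cases $0<u'<1$ and $s-ab>-1/2$, which gives \eqref{goal}.

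Suppose that $h(z')>h(z)$. Choose the sign so that $2v'\ge u'$, with $u'\le0$ in case of equality. Then
\[
0<h(z')-h(z)\le(u'^2+2v'-u')-(u^2+2v-u)=(1-b)(2u'+b).
\]
Thus $b\le0$ and $u'>0$, and our choice of sign forces $2v'>u'$. Together with \eqref{upper}, this yields
\[
0<(a+1/2)u'<s'\le u'+a-1/2 .
\]
Hence $(a-1/2)u'<a-1/2$, so $u'<1$ and \eqref{goal} holds.
\end{proof}

\begin{corollary}\label{strip}
If infinitely many steps are damped, then $|u_n|<1$ for all large $n$.
\end{corollary}

\begin{proof}
Note that $\rho T\subset T$ and $h(\rho z)\le\rho h(z)$. By Observation \ref{split} and Lemma \ref{trap}, an orbit that meets $T$ stays there. An orbit that never meets $T$ satisfies $h(z_n)\le\rho^{q_n}h(z_{n-1})$ for all $n$, by the same lemma, and so $u_n^2\le h(z_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Case 1: infinitely many steps are damped.} By Corollary \ref{strip}, we may assume that $|u_n|<1$ for all $n$. Then $V(z_n)$ is nonincreasing by Lemma \ref{drop}. A step with bit $1$ is damped and starts from a state with $(a+1)\max(u,v)\ge s\ge1/2$, so it lowers $V$ by at least $\epsilon^2/(2a+2)$. As $V\ge0$, there are only finitely many such steps.

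Once they are over, the bit $-1$ occurs at most once: it makes $u$ positive, $u$ then stays positive, and a second $-1$ would make $u>1$. So there is an $N$ such that $b_n=0$ for $n>N$. By induction on $k$,
\begin{equation}\label{tail}
(u_{N+k},\,s_{N+k})=\rho^{\,q_{N+1}+\dots+q_{N+k}}\,(u_N,\ s_N+ku_N).
\end{equation}
The sign of $s_n$ is therefore eventually constant, and it is positive because damping recurs. Thus $q_n=1$ for all large $n$, and \eqref{tail} gives $z_n\to0$. This is (i).

\medskip
\noindent{\bf Case 2: finitely many steps are damped.} We may assume that none is. Then $s_n\le0$, $b_n\le0$, $u_n=u_{n-1}-b_n$ and $v_n=v_{n-1}+u_n$ for all $n\ge1$. The nondecreasing sequence $u_n$ is never positive, since otherwise $s_n\to+\infty$. Hence $b_n=0$ for all large $n$. From then on $u_n$ is a constant $u$, and $s_n$ is an arithmetic progression with difference $u$ that stays in $(-1/2,0]$. So $u=0$, which gives (ii).
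\end{proof}

\section{Closing remarks}

\noindent{\bf Damping by the sign of $u$.} The same argument proves the main result of the later article, \cite[Theorem 2.1]{Warticle}, where our $a$ is called $\gamma$.

\begin{theorem}[Ward]
Let $a\ge1$ and $0\le\rho<1$. Suppose that each step has the form given in Observation \ref{split}, now with $q_n=1$ if $u_{n-1}\ge0$ and $q_n=0$ otherwise. Then every orbit converges to the origin.
\end{theorem}

\begin{proof}
Infinitely many steps are damped. Otherwise $u_n$ would eventually be negative with constant fractional part, hence at most some negative constant. Then $s_n\to-\infty$, so $b_n=-1$ for all large $n$, which contradicts $u_n<0$.

If $\rho=0$, the first damped step ends at the origin, which is fixed. Let $\rho>0$. Corollary \ref{strip} does not depend on the damping rule. Lemma \ref{drop} used only that $\min(u,v)\le0$ before an undamped step and $\max(u,v)\ge0$ before a damped one, and both remain true. Once $|u_n|<1$ for all $n$, a step with bit $1$ starts from $u>0$ and is therefore damped. The argument of Case 1 now gives \eqref{tail}. The sign of $u_n$ is then eventually constant, so all late steps are damped and $z_n\to0$.
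\end{proof}

\noindent{\bf The threshold $1/(2\rho)$.} The exact value of the upper threshold in \eqref{quantizer} enters the proof through Observation \ref{split}. Simulations reported in \cite{Wthesis} suggest replacing it by $1/2$, but this cannot be done for all parameters. With that replacement, $\rho=1/2$ and $\gamma=1/12$, the zero-input scheme has an orbit of period nine, along which $75z_n$ runs through
\begin{gather*}
(80,-22),\ (-35,-46),\ (40,-6),\ (-55,-58),\ (20,-38),\\
(-65,-84),\ (10,-74),\ (-70,-107),\ (5,-102).
\end{gather*}
The bits are $1,-1,1,-1,1,-1,1,-1,-1$. This example leaves open whether the symmetric quantizer is quiet when $\gamma$ is fixed and $\rho$ is close to $1$.

\begin{thebibliography}{9}

\bibitem{DD} I.~Daubechies and R.~DeVore, Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order, \emph{Ann. of Math.} 158 (2003), 679--710.

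\bibitem{GT} C.~S.~G\"unt\"urk and N.~T.~Thao, Ergodic dynamics in sigma-delta quantization: tiling invariant sets and spectral analysis of error, \emph{Adv. in Appl. Math.} 34 (2005); arXiv:math/0308223.

\bibitem{Wthesis} R.~Ward, \emph{Freedom through Imperfection: exploiting the flexibility offered by redundancy in signal processing}, Ph.D. thesis, Princeton University, 2009; arXiv:0906.4297.

\bibitem{Warticle} R.~Ward, Quiet sigma delta quantization, and global convergence for a class of asymmetric piecewise affine maps, \emph{Nonlinearity} 23 (2010); arXiv:1001.2955.

\bibitem{Y} \"O.~Y{\i}lmaz, Stability analysis for several second-order sigma-delta methods of coarse quantization of bandlimited functions, \emph{Constr. Approx.} 18 (2002), 599--623.

\bibitem{Z} Sidong Zeng, Ph.D. thesis, cited here through \cite[Chapter 2]{Wthesis}.

\end{thebibliography}

\end{document}
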